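# The Two Families Theorem over Division Rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two families theorem of Bollobás and Lovász bounds by $\binom{r+s}{r}$ the number of pairs of subspaces, of dimensions $r$ and $s$, that can follow a triangular intersection pattern. Its proof uses exterior algebra, and so needs commutative scalars. We settle whether the theorem extends to a division ring $D$. Our main result is that for $r=s=2$ the exact maximum is $6+\ell(D)$, where $\ell(D)$ is the greatest length of a chain of centralisers in $D$. It follows that, for any $r,s\ge2$, the classical bound holds if and only if $D$ is commutative. Over some division rings there is no bound at all, even under the stronger, symmetric hypothesis of Bollobás. The same is true of algebraic matroids in every positive characteristic.

**Keywords:** two families theorem, division rings, centralisers, algebraic matroids, matrix semigroups

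## 1. Introduction

The two families theorem is one of the basic tools of extremal combinatorics. Bollobás [3] proved it for finite sets, and Lovász [16] extended it to subspaces of a vector space over a field. It concerns subspaces $U_1,\dots,U_m$ of dimension $r$ and $V_1,\dots,V_m$ of dimension $s$ such that

$$U_i\cap V_i=0\ \text{ for all } i,\qquad U_i\cap V_j\neq0\ \text{ for all } i<j. \tag{1}$$

Its conclusion is that $m\le\binom{r+s}{r}$, whatever the ambient dimension. This bound underlies representative families in parameterised algorithms [17], as well as uniform pumping bounds for products of matrices [18, 19].

The statement speaks only of dimensions and intersections, so it makes sense over any division ring, and indeed for flats of any matroid. The proof does not. It replaces each subspace by the wedge product of a basis, and over noncommutative scalars there is no such product. One would like to know whether commutativity is needed by the theorem or only by its proof and, if it is needed, what replaces the binomial bound.

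|  | (a) | (b) | (c) |
|---|---|---|---|
| $U_i$ | $A_0,\ \ A_\infty,\ \ A_1$ | $A_{a_1},\ \dots,\ A_{a_k}$ | $N,\ \ B_\infty,\ \ B_0$ |
| $V_i$ | $A_\infty,\ \ A_0,\ \ N$ | $B_{x_1},\ \dots,\ B_{x_k}$ | $B_1,\ \ B_0,\ \ B_\infty$ |

*Figure 1: A system of $6+k$ pairs of two-dimensional subspaces of $D^4$, in the notation of Section 3. Parts (a) and (c) exist over every division ring. Part (b) has one pair for each step in a chain of centralisers.*

In this paper we answer the first question for all $r,s$, and the second exactly for $r=s=2$.

Figure 1 serves as a running example. The first step is to attach subspaces $A_a$ and $B_x$ to scalars $a$ and $x$, so that they intersect precisely when $ax=xa$ (Section 3). This computation is classical: it is the reason why the Dandelin–Gallucci theorem on transversals is equivalent to commutativity [2, 21]. With it, a chain of centralisers gives part (b) of the figure.

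The second step is to prove that nothing longer exists (Section 4). A system with $r=s=2$ either has at most six pairs, or admits coordinates in which all but six of its pairs come from a chain of centralisers. This gives the exact value $6+\ell(D)$, and a recursion carries the excess over to all $r,s\ge2$.

The last step treats the symmetric hypothesis, where $U_i\cap V_j\ne0$ for all $i\ne j$ (Section 5). For $r=s=2$ we determine the maximum up to an additive constant over every division ring, and exactly over the quaternions, where it is eight. Section 6 contains two applications: the theorem holds for algebraic matroids exactly in characteristic zero, and the uniform pumping bound for $4\times4$ matrices over $D$ exists exactly when $\ell(D)$ is finite.

The exact formula is confined to $r=s=2$. For larger parameters we prove that the classical bound fails, but we do not determine the maximum when it is finite.

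## 2. Preliminaries

Throughout, $D$ is a division ring, *field* means commutative field, and vector spaces are left vector spaces. Elements of $D^n$ are rows, and matrices act on the right. Two subspaces *meet* if their intersection is nonzero, and are *disjoint* otherwise. As in projective geometry, a *line* is a subspace of dimension two. A *transversal* of a set of lines is a line that meets each of them.

**Definition 2.1.** An *$(r,s)$-system* of size $m$ is a sequence $(U_i,V_i)_{i=1}^m$ of pairs of disjoint subspaces of a vector space, with $\dim U_i=r$ and $\dim V_i=s$. It is *triangular* if $U_i$ meets $V_j$ whenever $i<j$, and *symmetric* if $U_i$ meets $V_j$ whenever $i\ne j$. We write $m_D(r,s)$ and $b_D(r,s)$ for the suprema of the sizes of triangular and symmetric systems over $D$.

Triangular systems are usually called *skew*, a word we avoid because of its other meanings here. In a triangular system the $U_i$ are distinct: for $i<j$, the subspace $V_j$ meets $U_i$ but not $U_j$. The $V_i$ are distinct for the same kind of reason.

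Complementary coordinate subspaces of $D^{r+s}$ form a symmetric system. Hence

$$\binom{r+s}{r}\le b_D(r,s)\le m_D(r,s). \tag{2}$$

**Theorem 2.2** (Lovász [16]; see also [1, 20]). *If $D$ is a field, then $m_D(r,s)=\binom{r+s}{r}$.*

The usual projection argument still works without commutativity. A proof is given in Appendix A.

**Lemma 2.3.** *The values $m_D(r,s)$ and $b_D(r,s)$ do not change if only systems in $D^{r+s}$ are allowed.*

### 2.1. Centralisers

The *centraliser* of a set $S\subseteq D$ is $C(S)=\{x\in D\mid ax=xa\text{ for all }a\in S\}$. It is a division subring containing the centre, and $C(\emptyset)=D$.

**Definition 2.4.** The *centraliser length* $\ell(D)$ is the supremum of all $k$ for which there is a chain of centralisers $C_0\supsetneq C_1\supsetneq\dots\supsetneq C_k$. The *centraliser width* $w(D)$ is the supremum of all $k$ for which there are $a_1,\dots,a_k,x_1,\dots,x_k\in D$ such that $a_i$ commutes with $x_j$ if and only if $i\neq j$.

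We have $w(D)\le\ell(D)$, since for such elements the centralisers $C(a_1,\dots,a_i)$ strictly decrease. If $D$ is a field, then $\ell(D)=0$. Otherwise $\ell(D)\ge2$, since any noncentral $a$ gives $D\supsetneq C(a)\supsetneq C(D)$.

**Example 2.5.** Let $D$ have dimension $d^2$ over its centre $Z$, and let $\Omega(d)$ be the number of prime factors of $d$, counted with multiplicity. In a chain of centralisers, each dimension over $Z$ divides the previous one. Thus $\ell(D)\le2\Omega(d)$.

Equality holds if $D$ is cyclic, that is, if it has a maximal subfield $L$ that is a cyclic Galois extension of $Z$. Take a tower $Z=L_0\subsetneq\dots\subsetneq L_k=L$ with $k=\Omega(d)$. The double centraliser theorem [13] gives $C(C(L_i))=L_i$ and $C(L)=L$. So

$$C(L_0)\supsetneq\dots\supsetneq C(L_k)=L_k\supsetneq\dots\supsetneq L_0$$

is a chain of centralisers of length $2k$. In particular, the real quaternions have $\ell(\mathbb H)=2$.

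**Example 2.6.** Let $F$ be any field. Let $K$ be the field of rational functions over $F$ in variables $y_{\pi,i}$, where $\pi$ ranges over the primes and $i$ over $\mathbb Z/\pi\mathbb Z$. Let $\sigma$ be the $F$-automorphism of $K$ given by $y_{\pi,i}\mapsto y_{\pi,i+1}$. The twisted Laurent series, with $ty=\sigma(y)t$, form a division ring $D=K((t;\sigma))$ [13].

In $D$, the power $t^n$ commutes with $y_{\pi,0}$ if and only if $\pi$ divides $n$. Given distinct primes $\pi_1,\dots,\pi_k$ with product $n$, put $a_i=t^{n/\pi_i}$ and $x_j=y_{\pi_j,0}$. These commute exactly when $i\ne j$. Hence $w(D)=\ell(D)=\infty$.

## 3. Making commutation an incidence relation

For $a,x\in D$, define the following lines of $D^4$, where $\alpha,\beta$ range over $D$:

$$
\begin{aligned}
A_a&=\{(\alpha,\beta,\alpha a,\beta a)\}, & A_\infty&=\{(0,0,\alpha,\beta)\},\\
B_x&=\{(\alpha,\alpha x,\beta,\beta x)\}, & B_\infty&=\{(0,\alpha,0,\beta)\},\qquad N=\{(\alpha,0,0,\beta)\}.
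\end{aligned}
$$

Swapping the two middle coordinates exchanges $A_c$ and $B_c$ for every $c\in D\cup\{\infty\}$. The next two lemmas belong to the classical theory of reguli [2, 21]. We prove them in the form needed below.

**Lemma 3.1.** *For $a,x\in D$, the lines $A_a$ and $B_x$ meet if and only if $ax=xa$. Moreover, $A_\infty$ meets $B_c$ and $B_\infty$ meets $A_c$ for every $c\in D\cup\{\infty\}$.*

*Proof.* The vector $(\alpha,\alpha x,\beta,\beta x)$ lies in $A_a$ if and only if $\beta=\alpha a$ and $\beta x=\alpha xa$. These equations say that $\beta=\alpha a$ and $\alpha(ax-xa)=0$. They have a nonzero solution exactly when $ax=xa$.

The line $A_\infty$ contains $(0,0,1,x)\in B_x$ and $(0,0,0,1)\in B_\infty$. The claim about $B_\infty$ follows by swapping coordinates. ∎

**Lemma 3.2.**

1. *The transversals of $A_0,A_\infty,A_1$ are exactly the lines $B_c$ with $c\in D\cup\{\infty\}$. The transversals of $B_0,B_\infty,B_1$ are exactly the lines $A_c$.*
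2. *Three pairwise disjoint lines of $D^4$ have at least three transversals. Given three distinct ones, there is a basis in which the lines are $A_0,A_\infty,A_1$ and the given transversals are $B_0,B_\infty,B_1$.*

*Proof.* Let $U,U',U''$ be pairwise disjoint lines. Then $D^4=U\oplus U'$, and $U''=\{u+\varphi(u)\mid u\in U\}$ for an isomorphism $\varphi\colon U\to U'$.

A transversal contains nonzero vectors $u\in U$ and $u'\in U'$, which span it. It meets $U''$ exactly when $u'$ is a multiple of $\varphi(u)$. So the transversals are the lines $Du+D\varphi(u)$, one for each one-dimensional subspace $Du$ of $U$. There are at least three of these.

For $A_0,A_\infty,A_1$, this description gives the lines $B_c$. Swapping coordinates completes (1).

For (2), choose a basis $e_1,e_2$ of $U$ such that the given transversals correspond to $De_1$, $De_2$ and $D(e_1+e_2)$. Then put $e_3=\varphi(e_1)$ and $e_4=\varphi(e_2)$. ∎

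**Example 3.3.** Over $\mathbb H$, the line $A_{\mathbf i}$ meets $B_{\mathbf i}$ but not $B_{\mathbf j}$, although both are transversals of $A_0,A_\infty,A_1$. Over a field, every $A_a$ meets every $B_x$.

## 4. Triangular Systems of Lines

We first verify the construction in Figure 1.

**Proposition 4.1.** *If $D$ has a chain of centralisers $C_0\supsetneq\dots\supsetneq C_k$, then $m_D(2,2)\ge6+k$.*

*Proof.* Write $C_i=C(S_i)$. For $1\le i\le k$, choose $x_i\in C_{i-1}\setminus C_i$, and then $a_i\in S_i$ that does not commute with $x_i$. If $i<j$, then $x_j\in C_{j-1}\subseteq C_i$, so $x_j$ commutes with $a_i$.

Consider the $6+k$ pairs of Figure 1, read from left to right. The coordinates show that

$$A_0\cap A_\infty=A_1\cap N=N\cap B_1=B_0\cap B_\infty=0.$$

Lemma 3.1 gives $A_{a_i}\cap B_{x_i}=0$. So every pair is disjoint. Each $U_i$ meets all later $V_j$, for the following reasons.

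- The lines $A_0,A_\infty,A_1$ meet every $B_c$. In addition, $A_0$ meets itself and $N$, and $A_\infty$ meets $N$.
- The line $A_{a_i}$ meets $B_{x_j}$ for $j>i$, and it meets $B_1,B_0,B_\infty$.
- The line $N$ meets $B_0$ and $B_\infty$, and $B_\infty$ meets itself. ∎

For the converse, we have to exclude long systems that begin with two lines that meet. This rests on the following lemma, proved in Appendix B.

**Lemma 4.2.** *Let $P\subset H\subset D^4$ be subspaces of dimensions $1$ and $3$. Suppose that, in a triangular $(2,2)$-system in $D^4$, every $V_i$ contains $P$ or is contained in $H$. Then the system has size at most $4$.*

**Lemma 4.3.** *In a triangular $(2,2)$-system in $D^4$ of size $m\ge7$, the lines $U_1,U_2,U_3$ are pairwise disjoint.*

*Proof.* Suppose that two distinct lines $U,U'$ meet, and put $P=U\cap U'$ and $H=U+U'$. A transversal of $U,U'$ that does not contain $P$ is spanned by a vector of $U$ and a vector of $U'$. Thus every transversal contains $P$ or lies in $H$.

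If $U_1$ meets $U_2$, then Lemma 4.2 applies to the pairs with indices $3,\dots,m$. This gives $m\le6$.

Suppose instead that $U_1,U_2$ are disjoint and $U_3$ meets one of them. Call that line $U$ and the other $U^*$, and define $P,H$ from $U$ and $U_3$. Then

$$(U^*,U),\ (U_4,V_4),\ \dots,\ (U_m,V_m)$$

is a triangular system. The line $U$ contains $P$, and $V_4,\dots,V_m$ are transversals of $U,U_3$. Lemma 4.2 gives $m-2\le4$, again a contradiction. ∎

We can now prove our main result.

**Theorem 4.4.** *For every division ring $D$,*

$$m_D(2,2)=6+\ell(D).$$

*Proof.* The lower bound is Proposition 4.1. For the upper bound, by Lemma 2.3 it suffices to consider a triangular system in $D^4$ of size $m\ge7$.

Let $T_i$ be the set of transversals of $U_1,\dots,U_i$. Since $V_i\in T_{i-1}\setminus T_i$, we have

$$T_0\supsetneq T_1\supsetneq\dots\supsetneq T_m. \tag{3}$$

By Lemma 4.3, the lines $U_1,U_2,U_3$ are pairwise disjoint, so $|T_3|\ge3$. Let $j\ge3$ be the largest index with $|T_j|\ge3$. The terms of (3) after $T_j$ have distinct sizes in $\{0,1,2\}$. Therefore

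$$m\le j+3. \tag{4}$$

Choose three distinct lines in $T_j$. By Lemma 3.2(2), we may assume that they are $B_0,B_\infty,B_1$, and that $U_1,U_2,U_3$ are $A_0,A_\infty,A_1$.

For $4\le i\le j$, the line $U_i$ meets the three chosen lines and differs from $U_2=A_\infty$. By Lemma 3.2(1), $U_i=A_{a_i}$ for some $a_i\in D$. Lemmas 3.1 and 3.2(1) now give

$$T_i=\{B_x\mid x\in C(a_4,\dots,a_i)\}\cup\{B_\infty\}\qquad(3\le i\le j),$$

where for $i=3$ the centraliser is $C(\emptyset)=D$. By (3), these centralisers strictly decrease. Hence $j-3\le\ell(D)$, and (4) yields $m\le6+\ell(D)$. ∎

**Example 4.5.** Over a cyclic division algebra of degree $d$, the maximum is exactly $6+2\Omega(d)$, by Example 2.5. Over $\mathbb H$ it is $8$, and is attained by Figure 1 with $(a_1,x_1)=(\mathbf i,\mathbf j)$ and $(a_2,x_2)=(\mathbf j,\mathbf i)$. Over the division rings of Example 2.6 there is no bound.

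### 4.1. Arbitrary dimensions

**Lemma 4.6.** *For $r,s\ge1$ we have $m_D(r,s)\ge m_D(r-1,s)+m_D(r,s-1)$. The same holds for $b_D$.*

*Proof.* By Lemma 2.3, we may take an $(r-1,s)$-system $(U_i,V_i)$ and an $(r,s-1)$-system $(U'_j,V'_j)$ in the same space $W=D^{r+s-1}$. In $W\oplus De$, list first the pairs $(U_i\oplus De,\,V_i)$ and then the pairs $(U'_j,\,V'_j\oplus De)$.

Within each group, the intersections are unchanged. Between the groups, $U_i\oplus De$ and $V'_j\oplus De$ share $e$. Also $U'_j$ meets $V_i$, because $r+s>\dim W$. So the new system is triangular, or symmetric, if both given ones are. ∎

**Theorem 4.7.** *For all $r,s\ge2$,*

$$m_D(r,s)\ \ge\ \binom{r+s}{r}+\ell(D)\binom{r+s-4}{r-2}. \tag{5}$$

*Consequently, $m_D(r,s)=\binom{r+s}{r}$ if and only if $D$ is commutative or $\min(r,s)\le1$.*

*Proof.* Put $e(r,s)=m_D(r,s)-\binom{r+s}{r}$. It is nonnegative by (2), and Lemma 4.6 gives $e(r,s)\ge e(r-1,s)+e(r,s-1)$. Since $e(2,2)=\ell(D)$, induction on $r+s$ proves (5). If $D$ is not commutative, the extra term is positive. If $D$ is commutative, Theorem 2.2 applies.

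It remains to treat $\min(r,s)\le1$. If $r=0$ or $s=0$, a triangular system has at most one pair. In a triangular $(1,s)$-system in $D^{s+1}$, the subspace $V_j$ contains $U_1+\dots+U_{j-1}$ but not $U_j$. The $U_j$ are therefore independent, and the size is at most $s+1$. The case $s=1$ follows by exchanging the two families and reversing the order. ∎

## 5. Symmetric Systems

The original theorem of Bollobás assumes the symmetric condition. One could hope that this stronger hypothesis restores the bound, or at least some bound. It does neither.

**Theorem 5.1.** *For every division ring $D$,*

$$w(D)\le b_D(2,2)\le6+w(D).$$

*In every characteristic there is a division ring $D$ such that $b_D(r,s)=\infty$ for all $r,s\ge2$.*

*Proof.* If $a_i$ commutes with $x_j$ exactly when $i\ne j$, then the pairs $(A_{a_i},B_{x_i})$ form a symmetric system by Lemma 3.1. This proves the lower bound.

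For the upper bound, take a symmetric system in $D^4$ of size $m\ge7$. By Lemma 4.3, the lines $U_1,U_2,U_3$ are pairwise disjoint. The lines $V_4,V_5,V_6$ are distinct transversals of them, so we may use the coordinates of Lemma 3.2(2).

For $i\ge7$, the line $U_i$ meets $V_4,V_5,V_6$, and $V_i$ meets $U_1,U_2,U_3$. Hence $U_i=A_{a_i}$ and $V_i=B_{x_i}$. Neither parameter is $\infty$, because $U_i$ and $V_i$ are disjoint. By Lemma 3.1, these elements witness $m-6\le w(D)$.

The last assertion follows from Example 2.6 and Lemma 4.6. ∎

Over a field, a symmetric system of lines has at most six pairs, as in Schläfli's double six. The quaternions already admit a *double eight*. To build it, we use the standard identification of Hermitian $2\times2$ quaternionic matrices with six-dimensional Minkowski space.

**Theorem 5.2.** $b_{\mathbb H}(2,2)=8$.

*Proof.* The upper bound follows from Example 4.5. For the lower bound, let $E$ be the six-dimensional real space of matrices

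$$h=\begin{pmatrix}\alpha&q\\ \bar q&\beta\end{pmatrix},\qquad \alpha,\beta\in\mathbb R,\quad q\in\mathbb H.$$

The quadratic form $Q(h)=\alpha\beta-|q|^2$ has signature $(1,5)$. Gaussian elimination shows that $h$ is singular if and only if $Q(h)=0$. Hence the lines $L(h)=\{(v,vh)\mid v\in\mathbb H^2\}$ of $\mathbb H^4$ satisfy

$$L(h)\text{ meets }L(h')\iff Q(h-h')=0.$$

Give $\widehat E=E\oplus\mathbb R^2$ the quadratic form $(h,\sigma,\tau)\mapsto Q(h)-\sigma\tau$. It has signature $(2,6)$. The vectors $\hat h=(h,1,Q(h))$ are isotropic, and every isotropic vector with $\sigma\ne0$ is a multiple of one of them. The associated bilinear form satisfies $\langle\hat h,\hat h'\rangle=-\tfrac12Q(h-h')$. It therefore suffices to find isotropic vectors $u_1,\dots,u_8,v_1,\dots,v_8$, all with $\sigma\neq0$, such that

$$\langle u_i,v_j\rangle=0\iff i\ne j. \tag{6}$$

Identify $\widehat E$ isometrically with $\mathbb R^2\oplus\mathbb R^3\oplus\mathbb R^3$, with the form $|p|^2-|y|^2-|z|^2$. Let $y_1,\dots,y_4\in\mathbb R^3$ be the vertices of a regular tetrahedron, with $|y_i|^2=3$ and $y_i\cdot y_j=-1$ for $i\ne j$. For $1\le i\le4$, put

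$$
\begin{aligned}
u_i&=\big((1,\sqrt2),\,y_i,\,0\big), & v_i&=\big((1,-\sqrt2),\,y_i,\,0\big),\\
u_{4+i}&=\big((\sqrt2,1),\,0,\,y_i\big), & v_{4+i}&=\big((-\sqrt2,1),\,0,\,y_i\big).
\end{aligned}
$$

These sixteen vectors are isotropic. For $1\le i,j\le8$, the product $\langle u_i,v_j\rangle$ equals $-4$ if $i=j$ and $0$ otherwise. So (6) holds.

It remains to arrange $\sigma\neq0$. For each nonzero $u\in\widehat E$, the function $h\mapsto\langle u,\hat h\rangle$ is a nonzero polynomial on $E$. Hence some $\hat h$ is orthogonal to none of the sixteen vectors. By Witt's extension theorem, an isometry maps this $\hat h$ to the isotropic vector $(0,0,1)\in E\oplus\mathbb R^2$. Pairing with $(0,0,1)$ is the functional $-\sigma/2$. So the images of the sixteen vectors have $\sigma\ne0$, and they still satisfy (6). ∎

By Lemma 4.6, the symmetric bound fails over $\mathbb H$ for all $r,s\ge2$.

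## 6. Algebraic matroids and stable factors

### 6.1. Algebraic matroids

Let $K\subseteq L$ be fields. Algebraic independence over $K$ defines a matroid on each finite subset of $L$. A matroid arising in this way is *algebraic over $K$*. Definition 2.1 carries over to any matroid: subspaces become flats, dimension becomes rank, and two flats meet if their intersection has positive rank.

In characteristic $p$, additive polynomials form a noncommutative ring whose linear geometry is realised by algebraic dependence [4, 15]. The next proof is the resulting form of Lemma 3.1 and Example 2.6, written out directly.

**Theorem 6.1.** *In matroids that are algebraic over a field of characteristic zero, triangular $(r,s)$-systems have size at most $\binom{r+s}{r}$. For every prime $p$ and every $m\ge1$, some matroid of rank $4$, algebraic over $\overline{\mathbb F}_p$, has a symmetric $(2,2)$-system of size $m$.*

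*Proof.* By a theorem of Ingleton [9], a matroid algebraic over a field of characteristic zero is linearly representable over an extension field. Replace each flat by its linear span. Flats that meet have spans that meet. For disjoint pairs we use the convention that $U_i$ and $V_i$ are independent, meaning that their union has rank $r+s$. This is the matroid form of disjointness for subspaces, and it is required of every system in this theorem. The spans of $U_i$ and $V_i$ are then disjoint, and Theorem 2.2 applies.

Now let $K=\overline{\mathbb F}_p$ and $L=K(t_1,t_2,t_3,t_4)$. For a power $q$ of $p$ and $x\in K$, put

$$u_1=t_1-t_3^q,\qquad u_2=t_2-t_4^q,\qquad v_1=t_1-xt_2,\qquad v_2=t_3-xt_4.$$

Each of the pairs $\{u_1,u_2\}$ and $\{v_1,v_2\}$ is algebraically independent. Expanding gives

$$(v_1-v_2^q)-(u_1-xu_2)=(x^q-x)\,t_4^q. \tag{7}$$

If $x^q\ne x$, then (7) makes $t_4$ algebraic over $K(u_1,u_2,v_1,v_2)$. The same follows for $t_3,t_2,t_1$, so the four elements are algebraically independent.

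If $x^q=x$, then the nonconstant element $u_1-xu_2=v_1-v_2^q$ lies in both $K(u_1,u_2)$ and $K(v_1,v_2)$.

Take distinct primes $\pi_1,\dots,\pi_m$ with product $n$. Put $q_i=p^{n/\pi_i}$, and choose $x_j\in K$ of degree $\pi_j$ over $\mathbb F_p$. Then $x_j^{q_i}=x_j$ if and only if $i\ne j$.

Let the ground set consist of the pairs $\{u_1,u_2\}$ for the $q_i$, the pairs $\{v_1,v_2\}$ for the $x_j$, and the common elements just found for $i\ne j$. The flats spanned by these pairs form the required system. ∎

### 6.2. Stable factors of matrix products

A square matrix $M$ is *stable* if $\operatorname{rank}M^2=\operatorname{rank}M$, that is, if its image and kernel are disjoint. A *factor* of a sequence $M_1,\dots,M_k$ is a product $M_i\cdots M_j$ with $i\le j$.

Over a field, every sufficiently long sequence of $n\times n$ matrices has a stable factor, with a threshold depending only on $n$. This fact lies behind the iteration lemmas for rational series [10, 19]; see also [18].

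**Proposition 6.2.** *Consider sequences of $n\times n$ matrices of rank $r$ over $D$ whose product has rank $r$ and which have no stable factor. The supremum of their lengths is $m_D(n-r,r)-1$, where the empty sequence is allowed.*

*Proof.* Let $M_1,\dots,M_k$ be such a sequence, with $k\ge1$. Every factor $M_i\cdots M_j$ has rank $r$, so its kernel is $\ker M_i$ and its image is $\operatorname{im}M_j$.

Put $U_{i-1}=\ker M_i$ and $V_i=\operatorname{im}M_i$. Let $V_0$ and $U_k$ be complements of $U_0$ and $V_k$. For $0<i<k$, the pair $(U_i,V_i)$ is disjoint because $M_iM_{i+1}$ has rank $r$. For $i<j$, the factor $M_{i+1}\cdots M_j$ is not stable, so $U_i$ meets $V_j$. This is a triangular system of size $k+1$.

Conversely, given a triangular $(n-r,r)$-system $(U_i,V_i)_{i=0}^k$ in $D^n$, choose $M_i$ with kernel $U_{i-1}$ and image $V_i$. The same observations show that the product has rank $r$ and that no factor is stable. Lemma 2.3 completes the proof. ∎

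**Corollary 6.3.** *There is a $k$ such that every sequence of $k$ matrices in $M_4(D)$ has a stable factor if and only if $\ell(D)$ is finite. In that case $k=16\,(6+\ell(D))$ suffices.*

*Proof.* If $\ell(D)=\infty$, apply Proposition 6.2 with $r=2$, and Theorem 4.4.

Otherwise put $k_4=1$ and $k_r=m_D(4-r,r)\,k_{r+1}$ for $r<4$. We show by downward induction that a sequence of length $k_r$ whose product has rank at least $r$ has a stable factor. For $r=4$, the single matrix is invertible.

For $r<4$, cut the sequence into $m_D(4-r,r)$ blocks of length $k_{r+1}$. If the product of some block has rank greater than $r$, the induction hypothesis applies. If not, all block products have rank $r$, as does the whole product, and Proposition 6.2 applies to them.

Finally, Theorems 4.4 and 4.7 give $k_0=1\cdot4\cdot(6+\ell(D))\cdot4$. ∎

## 7. Conclusions, Related and Future work

We have shown that commutativity belongs to the content of the two families theorem: for any fixed $r,s\ge2$, its triangular form characterises fields among division rings (Theorem 4.7). For lines, the excess over the classical bound is exactly the centraliser length (Theorem 4.4). The symmetric form also fails, with no bound at all in general (Theorems 5.1 and 6.1).

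The set version is due to Bollobás [3], and the exterior algebra method to Lovász [16]. The triangular form for sets was obtained by Frankl [5] and Kalai [11], and Füredi [6] proved a threshold version. The book of Babai and Frankl [1] gives a full account. Scott and Wilmer [20] proved a weighted inequality for real subspaces under monotonicity assumptions. More recently, Huang and Wang [8] proved Füredi's weighted conjecture, including a version for subspaces over arbitrary fields. Hegedűs [7] studied affine subspaces over finite fields. All these subspace results assume commutative scalars.

Las Vergnas [14] showed that the product constructions used in Lovász's method need not exist for general matroids. That is an obstruction to the proof, whereas our results concern the inequality itself. Dress and Lovász [12] showed that algebraic matroids retain some other combinatorial properties of linear ones, notably for matching. Theorem 6.1 gives one that they do not retain.

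The geometric link between transversals and commuting scalars is classical [2, 21], as is the use of additive polynomials to build algebraic matroids [4, 15]. We claim neither as new. We know of no earlier determination of the two families bound over a noncommutative division ring. Matrix semigroups over division rings have been studied by Okniński (see [18]). In Section 6.2 our claim concerns the exact criterion, not priority for the observation that such semigroups can behave differently from those over fields.

Three questions remain open here. We do not know whether finiteness of $\ell(D)$ implies finiteness of $m_D(r,s)$ for all $r,s$. We have not determined $m_{\mathbb H}(r,s)$ for $r,s\ge2$ with $r+s>4$. Finally, we do not know whether $b_D(2,2)>6$ for every noncommutative $D$.

## Appendix A. Proof of Lemma 2.3

If $D$ is finite, it is a field by Wedderburn's theorem. By (2) and Theorem 2.2, both suprema are then attained by coordinate subspaces of $D^{r+s}$.

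Let $D$ be infinite. A vector space over $D$ is not a finite union of proper subspaces. Indeed, suppose that $W_1,\dots,W_k$ is a minimal such cover. Choose $u$ lying only in $W_1$, and $v\notin W_1$. None of the infinitely many vectors $v+\lambda u$ lies in $W_1$, and each other $W_i$ contains at most one of them. This is a contradiction.

Now take a system, and let $W$ be the finite-dimensional space it spans. If $\dim W>r+s$, choose $z\in W$ outside all the subspaces $U_i+V_i$. The quotient map $W\to W/Dz$ is injective on each $U_i+V_i$, so it preserves the dimensions and the disjointness of each pair. Being injective on $U_i$, it also keeps every nonzero vector of $U_i\cap V_j$ nonzero. Repeating this step brings the ambient dimension down to $r+s$. ∎

## Appendix B. Proof of Lemma 4.2

Let $U$ be any line of $D^4$. We use two facts.

- A line $V\supset P$ always meets $U$ if $P\subset U$. Otherwise it meets $U$ exactly when $V\subset P+U$.
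- A line $V\subset H$ always meets $U$ if $U\subset H$. Otherwise $U\cap H$ has dimension one, and $V$ meets $U$ exactly when $V\supset U\cap H$.

Let the system have size $k$. For $0\le i\le k$, put

$$X_i=\bigcap_{j\le i,\ P\not\subset U_j}(P+U_j),\qquad Y_i=\sum_{j\le i,\ U_j\not\subset H}(U_j\cap H),$$

where the empty intersection is $D^4$ and the empty sum is $0$. A line containing $P$ is a transversal of $U_1,\dots,U_i$ if and only if it lies in $X_i$. A line inside $H$ is such a transversal if and only if it contains $Y_i$.

The transversals $V$ with $P\subset V\subset H$ thus have two descriptions:

$$P\subset V\subseteq X_i\cap H,\qquad\text{and}\qquad Y_i+P\subseteq V\subset H.$$

By the first, there are none, exactly one, or several according as $\dim(X_i\cap H)$ is $1$, $2$ or $3$. By the second, the same cases occur according as $\dim(Y_i+P)$ is $3$, $2$ or $1$. We may therefore define

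$$\xi_i=\dim X_i-1,\qquad \eta_i=3-\dim Y_i,\qquad \zeta_i=\dim(X_i\cap H)-1=3-\dim(Y_i+P).$$

Put $\rho_i=\xi_i+\eta_i-\zeta_i$. Then $\rho_0=4$. Also $\rho_i\ge0$, since $\xi_i\ge\zeta_i$ and $\eta_i\ge0$.

Write $\Delta\xi,\Delta\eta,\Delta\zeta$ for the decreases from step $i-1$ to step $i$. The space $(X_{i-1}\cap H)/(X_i\cap H)$ embeds in $X_{i-1}/X_i$, so $\Delta\zeta\le\Delta\xi$. The space $(Y_i+P)/(Y_{i-1}+P)$ is a quotient of $Y_i/Y_{i-1}$, so $\Delta\zeta\le\Delta\eta$. Hence

$$\rho_{i-1}-\rho_i=\Delta\xi+\Delta\eta-\Delta\zeta\ \ge\ \max(\Delta\xi,\Delta\eta).$$

The line $V_i$ contains $P$ or lies in $H$, and it meets $U_1,\dots,U_{i-1}$ but not $U_i$. So $X_i\ne X_{i-1}$ or $Y_i\ne Y_{i-1}$, and the maximum above is at least $1$. It follows that $k\le\rho_0-\rho_k\le4$. ∎
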